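# A short proof that every reduced free homotopy class is realized in the planar three-body problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Moeckel and Montgomery proved that, for nearly equal masses, negative energy and small nonzero angular momentum, every reduced free homotopy class of the planar three-body problem contains a reduced periodic solution. We prove this directly from Newton's equations, using only basic ODE theory and the Brouwer degree. The proof also shows that every bi-infinite syzygy sequence is realized exactly, with no added stutters.

## 1. Introduction

Modulo translations and rotations, a collision-free configuration of three bodies in the plane consists of a size and a shape. The shapes form a sphere with three binary collision points removed. Free homotopy classes of loops in this space are called *reduced free homotopy classes*. A solution is *reduced periodic* if it is periodic modulo rotations.

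The equator of the sphere consists of the collinear shapes, or *syzygies*. The collision points cut it into three arcs, labelled 1, 2, 3 according to the body in the middle. The *syzygy sequence* of a motion lists the arcs it crosses. An immediately repeated letter is a *stutter*.

**Theorem A** (Moeckel–Montgomery [1, Theorem 1]). *Fix a negative energy. If the masses are close enough to equal and the angular momentum is small enough and nonzero, then every reduced free homotopy class is realized by a reduced periodic solution.*

### Previous work

The only proof I know is that of [1]; see also the accounts [5, 6] and the related paper [4]. It realizes sequences made of long blocks of stutters. It has four ingredients, for whose proofs it relies on Moeckel's papers [2, 3]:

1. topologically transverse intersections of spiralling invariant manifolds in the isosceles problem, obtained using analyticity;
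2. the extension of this transversality to the planar problem;
3. transverse connecting orbits in a second limiting flow at triple collision;
4. a shadowing theory for four-dimensional windows, based on relative homology.

### What is new

We give a self-contained proof that uses none of these four results. A single differential inequality controls the whole passage near triple collision (§3). A planar winding number and the sign of a torque replace transversality (§4). One degree computation then joins the pieces (§5).

Choose units in which the gravitational constant and the total mass are 1. Write $m=(m_1,m_2,m_3)$ and $m_*=(\frac13,\frac13,\frac13)$.

**Theorem B.** *Fix a negative energy and an integer $N\ge1$. There is $\varepsilon>0$ such that the following holds whenever $|m-m_*|<\varepsilon$ and $0<|j|<\varepsilon$.*

*For any $k_i\in\{1,2,3\}$ and $n_i\in\{1,\dots,N\}$, $i\in\mathbb Z$, there is a collision-free solution with the given energy and angular momentum $j$ whose syzygy sequence is exactly*
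$$\cdots k_{-1}^{n_{-1}}\,k_0^{n_0}\,k_1^{n_1}\cdots .$$
*It crosses the equator transversally, and the hemisphere from which block $0$ starts can be prescribed. If $(k_i,n_i)$ has period $p$ and $n_1+\dots+n_p$ is even, the solution can be chosen to close up, modulo rotation, after $p$ blocks.*

**Theorem B implies Theorem A.** Every class contains a loop transverse to the equator with a nonempty cyclic syzygy word $k_1\cdots k_p$, where $p$ is necessarily even. The hemispheres and the three arcs are contractible, so this word and the starting hemisphere determine the class. Apply Theorem B with $N=1$. ∎

The case $N=1$ realizes every sequence in $\{1,2,3\}^{\mathbb Z}$ exactly, with a single $\varepsilon$. In particular stutters can be avoided, which answers the first part of Question 4 of [1]. We allow $N>1$ in order to recover [1, Theorem 2] as well (§6).

### Credits and tools

The plan of following isosceles orbits between equilateral triple collisions is Moeckel's [2, 3]. The blow-up is McGehee's [7]. The spiralling at Euler's configuration is classical [8, 2], and the monotone function $\kappa$ below goes back to Sundman. Shadowing by degree is in the spirit of Easton's windows and of covering relations [9]. What we need of these ideas is proved below.

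We quote the local unstable manifold theorem [10], stated as (U) in §3, and the standard properties of the Brouwer degree [11]. These include the composition rule:

**(D)** Let $\Pi:\Omega\to\Delta$ be a proper continuous map between open subsets of $\mathbb R^d$, with $\Delta$ connected. Let $O$ be open with compact closure in $\Delta$, and let $G:\overline O\to\mathbb R^d$ be continuous and nonzero on $\partial O$. Then
$$\deg(G\circ\Pi,\Pi^{-1}(O),0)=\deg\Pi\cdot\deg(G,O,0).$$

## 2. Coordinates

Let $q_k\in\mathbb C$ be the positions and $d_k=q_{k+1}-q_{k+2}$ the sides, with indices mod 3. Newton's equations become
$$\ddot d_k=-\frac{d_k}{|d_k|^3}+m_k\sum_l\frac{d_l}{|d_l|^3}.$$
Put $w_k=3m_{k+1}m_{k+2}$. Up to a harmless factor 3, the energy and angular momentum are
$$H=\sum w_k\Big(\tfrac12|\dot d_k|^2-|d_k|^{-1}\Big),\qquad J=\sum w_k\operatorname{Im}(\bar d_k\dot d_k).$$
By scaling we may take $H=-1$ throughout.

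Let $\zeta=e^{2\pi i/3}$. Since $\sum d_k=0$, we can write uniquely
$$d_k=\zeta^kA+\zeta^{-k}B,\qquad (A,B)\in\mathbb C^2.$$
The equations take the form $(\ddot A,\ddot B)=F(A,B)$, where $F=(F_1,F_2)$ is homogeneous of degree $-2$ and depends smoothly on $m$. If $B=0$, the triangle is equilateral and $\sum d_l/|d_l|^3=0$. Hence
$$F_2(A,0)=0\quad\text{for all masses.}\tag{1}$$

For $m=m_*$ we have $H=\frac12(|\dot A|^2+|\dot B|^2)-U$, $J=\operatorname{Im}(\bar A\dot A+\bar B\dot B)$ and $F=\nabla U$, where
$$U=\frac13\sum_k\frac1{|A+\zeta^kB|}=\frac1{|A|}\Big(1+\frac{|B|^2}{4|A|^2}+O(|B/A|^3)\Big).\tag{2}$$

**Shape.** For all masses, define the size $r$ and the shape coordinates $x\in[0,\pi/2]$ and $y$ by
$$|A|=r\cos x,\qquad |B|=r\sin x,\qquad y=\arg(B/A).$$
With $y_k=y+2\pi k/3$ we have
$$|d_k|^2=r^2(1+\sin2x\cos y_k).$$
The signed area of the triangle is proportional to $|A|^2-|B|^2$, so the equator is $x=\pi/4$. The lune $|y_k|<\pi/3$ contains no binary collision and meets the equator in arc $k$.

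The mirror reflection $q\mapsto\bar q$ acts by $(A,B)\mapsto(\bar B,\bar A)$. It preserves $r$ and $y$, and sends $x$ to $\pi/2-x$. Both this reflection and time reversal change the sign of $J$.

**Blow-up.** Put
$$Q=(A,B)/r,\qquad P=\sqrt r\,(\dot A,\dot B),\qquad v=Q\cdot P,$$
where the dot is the real inner product. Let a prime denote $d/d\tau=r^{3/2}\,d/dt$. Then
$$r'=vr,\qquad Q'=P-vQ,\qquad P'=F(Q)+\tfrac12vP,\tag{3}$$
and consequently
$$v'+\tfrac12v^2=|P|^2+Q\cdot F(Q).\tag{4}$$
The conservation laws become
$$H(Q,P)=-r,\qquad \sqrt r\,J(Q,P)=j.\tag{5}$$
The *limit system* is (3) with $m=m_*$, restricted to the invariant set $H(Q,P)=-r$, $J(Q,P)=0$, $r\ge0$. We consider states modulo rotation.

## 3. Passing near triple collision

Put $X=(Q_2,P_2)$. Let the *tube* $\mathcal T$ be the set of states with $H(Q,P)=-r$, $0\le r\le\delta$ and $|X|\le\delta$. Assume $|m-m_*|\le\delta$.

As $\delta\to0$, we have $|P|^2\to2$ and $Q\cdot F(Q)\to-1$ uniformly in $\mathcal T$. By (2), the derivative of $F_2$ with respect to $B$ tends to $\frac12\mathrm{Id}$. Using (1), we can therefore take $\delta$ so small that in $\mathcal T$
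$$|P|\le2,\qquad \tfrac12\le|P|^2+Q\cdot F(Q)\le2,\qquad |F_2(Q)-\tfrac12Q_2|\le\tfrac1{10}|Q_2|.\tag{6}$$
We also take $\delta<1/4$, so that $\mathcal T$ contains no syzygies.

From (3) and (6) we get $|X'|\le3|X|$ and the key inequality
$$\begin{aligned}(Q_2\cdot P_2)'&=|P_2|^2+Q_2\cdot F_2-\tfrac v2\,Q_2\cdot P_2\\&\ge|P_2|^2+\tfrac25|Q_2|^2-|Q_2||P_2|\ \ge\ \tfrac1{10}|X|^2.\end{aligned}$$
Consider an orbit segment in $\mathcal T$ of $\tau$-length at least 1. Let $M$ be the maximum of $|X|$ on it, and let $b$ be the larger of the two endpoint values of $|Q_2|$. On some unit interval $|X|\ge e^{-3}M$. Integrating the key inequality gives $e^{-6}M^2/10\le2Mb$, that is,
$$\max|X|\le Cb,\qquad C=20e^6.\tag{7}$$

### Ejection orbits

In $\mathcal T$, rotate so that $Q_1>0$, and then write $X=(z,\eta)$. Thus $z=e^{iy}\sin x$. In the limit system,
$$\operatorname{Im}P_1=-\operatorname{Im}(\bar z\eta)/Q_1,\qquad |P_1|^2=2U(Q)-2r-|\eta|^2.\tag{8}$$
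For small $\delta$, this line and circle in the $P_1$-plane meet transversally at two points near $\pm\sqrt2$. So the limit system has two sheets in $\mathcal T$, one with $v>1$ and one with $v<-1$. Each has coordinates $(r,z,\eta)$.

On the sheet $v>1$ the origin is a rest point, with linearization
$$r'=\sqrt2\,r,\qquad z'=\eta-\sqrt2\,z,\qquad \eta'=\tfrac12z+\tfrac1{\sqrt2}\eta.$$
The real $2\times2$ matrix acting on $(z,\eta)$ has determinant $-3/2$, and $(0,1)$ is not an eigenvector. So the rest point is hyperbolic, and its unstable space is a graph over $(r,z)$.

Let $W$ be the set of points of this sheet whose backward orbits stay in $\mathcal T$. For small $\delta$, the unstable manifold theorem gives a smooth function $\gamma$ and a number $\delta_1>0$ with the following property.

**(U)** *The set $W$ lies in the locally invariant graph $\eta=\gamma(r,z)$, and contains the part of this graph over $0\le r\le\delta_1$, $|z|\le\delta_1$. Its orbits tend to the origin as $\tau\to-\infty$.*

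Fix such $\delta$ and $\delta_1$, with $C\delta_1<\delta$, and let $D=\{|z|<\delta_1\}$. We call the orbit $o(r,z)$ through $(r,z,\gamma(r,z))$ an *ejection orbit*.

### Passages

Fix $r_0\in(0,\delta_1)$, and let $(m,j)$ be close to $(m_*,0)$, with $j\ne0$. On $r=r_0$, equations (5) define a line and a circle close to those in (8). So the states of $\mathcal T$ with $r=r_0$ and angular momentum $j$ form two balls: $\Sigma^-$, on which $v<-1$, and $\Sigma^+$, on which $v>1$. Each has $X$ as a coordinate.

A *passage* is an orbit segment in $\mathcal T\cap\{|X|<\delta\}$ from a point $(z^-,\eta^-)\in\Sigma^-$ to a point $(z^+,\eta^+)\in\Sigma^+$, with $z^\pm\in D$. By (4) and (6),
$$(\sqrt r\,v)'\ge\tfrac12\sqrt r\quad\text{in }\mathcal T.\tag{9}$$
So along a passage $r$ first decreases and then increases. Identify a passage with its initial point. By transversality, the passages form an open set $\Omega\subset\mathbb C^2$, and the map
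$$\Pi=(z^-,z^+):\Omega\to D\times D$$
is smooth.

**Lemma 1.**

(a) *The map $\Pi$ is proper and has degree $\pm1$.*

(b) *As $(m,j)\to(m_*,0)$, we have $\eta^\pm\mp\gamma(r_0,z^\pm)\to0$, uniformly over all passages.*

*Proof.* By (4) and (6), $v'\le2$, so a passage has length at least 1. By (7), all along it
$$|X|\le C\max(|z^-|,|z^+|)\le C\delta_1<\delta.\tag{10}$$

(a) Since $j\neq0$, (5) bounds $r$ away from zero in $\mathcal T$. Then (9) gives a uniform bound on the time an orbit can remain in $\mathcal T$.

Take a sequence of passages whose images under $\Pi$ converge in $D\times D$. A subsequence converges to an orbit segment, and by (10) this segment is again a passage. Thus $\Pi$ is proper.

By (1), the orbit starting at $X=0$ has $X\equiv0$. By the time bound, it returns to $r=r_0$. So $0\in\Omega$ and $\Pi(0)=0$. By (10), $|X|\le C|\Pi(X)|$ on $\Omega$. Hence $0$ is the only zero of $\Pi$, and the derivative of $\Pi$ there is invertible. The degree is therefore $\pm1$.

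(b) Take passages with $(m,j)\to(m_*,0)$ whose final states converge to a state $e$ of the limit system. By compactness and time reversal, it suffices to show that $e\in W$.

Suppose the backward orbit of $e$ stays in $\mathcal T$ on $[-T,0]$. Then it has $v>1$ there, so the approximating orbits eventually have $v>0$ on $[-T,0]$. A passage starts with $v<0$, so these pieces belong to the passages. By (10), the orbit of $e$ satisfies $|X|\le C\delta_1<\delta$ and $r\le r_0<\delta$ on $[-T,0]$. Hence it can never leave $\mathcal T$ in backward time. ∎

## 4. Matching two ejection orbits

For any orbit, write
$$\xi=\frac\pi4-x,\qquad \Gamma=\xi+ix'=Re^{i\psi}.$$
We follow $\psi$ continuously while $R=|\Gamma|>0$, starting in the tube with $\psi\in(-\pi/2,\pi/2)$. Then
$$\psi'=\frac{x'^2+\xi x''}{R^2},$$
which equals 1 when $\xi=0$. This gives a way to count syzygies:

**(S)** *The angle $\psi$ crosses odd multiples of $\pi/2$ only upward. These crossings are exactly the syzygies, and they are transverse.*

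The *apocentre* of an orbit leaving the tube is its first subsequent point with $v=0$.

For the rest of this section we work in the limit system. It has the symmetries $(A,B)\mapsto(A,\zeta B)$ and $(A,B)\mapsto(\bar A,\bar B)$, which preserve $W$. Since $W$ is a graph, a point of $W$ with $z$ on one of the three lines $\zeta^k\mathbb R$ is fixed by the corresponding reflection. So its whole orbit stays over that line. In particular, $o(r,0)$ has $x\equiv0$.

For real $\rho$, the orbit $o(r,\rho)$ has real $Q$ and $P$; it is an isosceles solution. With $Q=(\cos x,\sin x)$, equations (3)–(5) give
$$x''+\tfrac v2x'=V_x,\qquad v'=\tfrac12x'^2-r,\qquad \kappa:=\tfrac12v^2+r=V-\tfrac12x'^2.\tag{11}$$
Here, with $s=\sin2x$,
$$V=\tfrac13\big[(1+s)^{-1/2}+2(1-\tfrac s2)^{-1/2}\big],\qquad V_x=\tfrac13\cos2x\,\big[(1-\tfrac s2)^{-3/2}-(1+s)^{-3/2}\big].$$
Thus $V(0)=V(\pi/2)=1$. The only critical point in $(0,\pi/2)$ is the maximum $V(\pi/4)=5/(3\sqrt2)<6/5$. Also $V_x/\xi\to7/(3\sqrt2)>1$ as $\xi\to0$.

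**Lemma 2.** *Let $0\le\rho\le\delta_1$.*

(a) *For $0<r\le\delta_1$, the orbit $o(r,\rho)$ has an apocentre, at which $v'<0$ and the size is at least 1. Until then $\Gamma\ne0$, and $0<x<\pi/2$ if $\rho>0$.*

(b) *If $\rho>0$, then along $o(0,\rho)$ we have $v>0$ for all time, and $\Gamma\to0$ and $\psi\to\infty$ as $\tau\to\infty$.*

*Proof.* The set $\Gamma=0$ is invariant under (11), so ejection orbits avoid it. We have $\kappa'=\frac12vx'^2$, and $\kappa\to1$ as $\tau\to-\infty$. Hence, for as long as $v\ge0$,
$$1\le\kappa\le V(x)<6/5.$$
If $\rho>0$, then $x$ is not constant in the past, so $\kappa>1$. This keeps $x$ away from $0$ and $\pi/2$ in forward time.

(a) Since $r\le\kappa$ is bounded and $r'=vr$, the variable $v$ must drop below 1. While $0\le v\le1$,
$$v'=V-2\kappa+\tfrac12v^2<\tfrac65-2+\tfrac12<0.$$
So $v$ reaches 0 transversally, and there $r=\kappa\ge1$.

(b) Here $v'=\frac12x'^2$, so $v$ increases from $\sqrt2$ to a limit less than 2. On the $\omega$-limit set $v$ is constant. So $x'=0$ and $V_x=0$ there, which forces $x=\pi/4$. Thus $\Gamma\to0$. For large $\tau$,
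$$\psi'=\frac{x'^2-\frac v2\xi x'+\xi V_x}{R^2}\ge\frac{x'^2-|\xi x'|+\xi^2}{R^2}\ge\frac12.\qquad∎$$

Let
$$S(z)=(\psi,R,y,y')$$
be the values at the apocentre of $o(r_0,z)$. We want to join one such orbit to the time reverse of another, mirror-reflected if $n$ is odd, with $n$ syzygies in all. The mismatch is measured by
$$M_n(S,\tilde S)=(\psi+\tilde\psi-n\pi,\ R-\tilde R,\ y-\tilde y,\ y'+\tilde y').$$
Put $G_n(z,\tilde z)=M_n(S(z),S(\tilde z))$.

**Lemma 3.** *Let $\rho_1=\delta_1/2$. Given $N$, there are $r_0,\rho_0\in(0,\rho_1)$ and $\theta_0>0$ such that the sector*
$$K=\{\rho e^{i\theta}:\rho_0\le\rho\le\rho_1,\ |\theta|\le\theta_0\}$$
*has the following properties.*

(a) *For $z\in K$, the orbit $o(r_0,z)$ reaches an apocentre with $v'<0$ and $r>1/2$. From $r=r_0$ up to and including that point, $0<x<\pi/2$, $\Gamma\ne0$ and $|y|<\pi/3$.*

(b) *For $1\le n\le N$, the map $G_n$ has no zero on $\partial(K\times K)$ and has degree $\pm1$.*

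*Proof.* **The isosceles direction.** By Lemma 2(b) and continuity, we can choose $r_0$ so small that $o(r_0,\rho_1)$ reaches $\psi>(N+1)\pi$ before its apocentre.

Let $\psi(\rho)$ and $R(\rho)$ be the apocentre values for $o(r_0,\rho)$. They are continuous on $[0,\rho_1]$ by Lemma 2(a). Using (S), we have
$$\psi(0)=0,\qquad R(0)=\tfrac\pi4,\qquad \psi(\rho)>-\tfrac\pi2,\qquad \psi(\rho_1)>(N+\tfrac12)\pi.$$
On the boundary of the square $[0,\rho_1]^2$, consider
$$f=(f_1,f_2)=\big(\psi(\rho)+\psi(\tilde\rho)-n\pi,\ R(\rho)-R(\tilde\rho)\big).$$

- At the corner $(0,0)$, $f_1<0$.
- On the two sides $\rho=\rho_1$ and $\tilde\rho=\rho_1$, $f_1>0$.
- On the side $\rho=0$, $f_1=0$ implies $f_2>0$. Indeed, in that case $\psi(\tilde\rho)=n\pi$, so $\tilde\rho>0$ and $\tilde\Gamma$ is real. Hence $R(\tilde\rho)=|\tilde\xi|<\pi/4$.
- Symmetrically, on the side $\tilde\rho=0$, $f_1=0$ implies $f_2<0$.

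So the image of the boundary passes from the left half-plane to the right one above the origin, and returns below it. Its winding number is $\pm1$. For small $\rho_0>0$, the same holds on $[\rho_0,\rho_1]^2$ for all $n\le N$. For small $\theta_0$, statement (a) follows from Lemma 2(a) by continuity.

**The transverse direction.** We claim that, for $z=\rho e^{i\theta}\in K$, both $y$ and $y'$ at the apocentre have the sign of $\theta$. They vanish when $\theta=0$, so by symmetry we may assume $\theta>0$.

Put $L=\operatorname{Im}(\bar B\dot B)$. Since $J=0$, we have $\operatorname{Im}(\bar A\dot A)=-L$. Therefore
$$\dot y=\big(|A|^{-2}+|B|^{-2}\big)L,\qquad \dot L=\frac{\partial U}{\partial y}=\frac{s}{6r}\sum_k\sin y_k\,(1+s\cos y_k)^{-3/2}.$$
The last sum is positive when $s>0$ and $0<y<\pi/3$. To see this, note that two of the $\sin y_k$ are positive and one is negative, and that
$$\sum\sin y_k=\sum\sin y_k\cos y_k=0.$$
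Positivity is then Jensen's inequality for the strictly convex function $c\mapsto(1+sc)^{-3/2}$.

In the past the orbit cannot meet the invariant lines $\zeta^k\mathbb R$, so it has $0<y<\pi/3$ there. Also $L=\sqrt r\operatorname{Im}(\bar z\eta)\to0$ as $\tau\to-\infty$. Hence $L>0$ at $r=r_0$. From then on $y<\pi/3$ by (a), so $y$ and $L$ both increase until the apocentre. This proves the claim.

**The degree.** In the last two components of $G_n$, deform $y$ and $y'$ linearly to $\theta$, and deform $\tilde y$ and $\tilde y'$ linearly to $\tilde\theta$. By the claim, their signs do not change.

At a zero of this homotopy, the third component gives $\operatorname{sign}\theta=\operatorname{sign}\tilde\theta$, and the fourth gives $\operatorname{sign}\theta=-\operatorname{sign}\tilde\theta$. So $\theta=\tilde\theta=0$, and there the first two components equal $f$. We may therefore also deform the first two components linearly to $f$, and no zero appears on the boundary.

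The resulting map is $\big(f(\rho,\tilde\rho),\ \theta-\tilde\theta,\ \theta+\tilde\theta\big)$, which has degree $\pm1$. ∎

## 5. Proof of Theorem B

Fix $r_0$ and $K$ as in Lemma 3. Let $c>0$ be the minimum of $|G_n|$ over $\partial(K\times K)$ and $1\le n\le N$.

### Choice of $\varepsilon$

Let $a$ be a passage with angular momentum $\pm j$ and $\zeta^kz^+\in K$. By Lemma 1(b), its final state is uniformly close to that of $o(r_0,z^+)$ when $(m,j)$ is close to $(m_*,0)$. By continuous dependence and the symmetry $B\mapsto\zeta^kB$, its continuation has all the properties in Lemma 3(a), with $y_k$ in place of $y$. In particular it is collision-free up to its apocentre.

Let $S^+(a)=(\psi,R,y_k,y')$ be the values at that apocentre. They depend continuously on $a$ and are uniformly close to $S(\zeta^kz^+)$. If $b$ is a passage with $\zeta^kz^-\in K$, let $S^-(b)$ be $S^+$ of the time reverse of $b$. Then
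$$M_n\big(S^+(a),S^-(b)\big)-G_n\big(\zeta^kz^+(a),\zeta^kz^-(b)\big)\longrightarrow0\tag{12}$$
as $(m,j)\to(m_*,0)$, uniformly in $a$, $b$, $k$ and $n$. Choose $\varepsilon$ so that all of the above holds and the difference (12) has norm less than $c$.

We also need these apocentre states to be determined, modulo rotation, by $(x,x',y,y')$ and the angular momentum. Since $v=0$, the only remaining unknowns are $r$ and $(\arg A)'$. The second equation in (5) gives $(\arg A)'$ as an affine function of $j/\sqrt r$. The first then reads $r=g(j/\sqrt r)$, where $g$ is a quadratic polynomial with bounded coefficients. For $r\ge1/2$, the right side has $r$-derivative $O(j)$. So, after shrinking $\varepsilon$, there is at most one solution with $r\ge1/2$.

This choice of $\varepsilon$ does not depend on the sequence to be realized.

### The matching equations

Given $(k_i,n_i)$, let $\sigma_0=1$ if the prescribed hemisphere is $x<\pi/4$, and $\sigma_0=-1$ otherwise. Define $\sigma_i$ for all $i$ by $\sigma_{i+1}=(-1)^{n_i}\sigma_i$. Let $\Pi_i:\Omega_i\to D\times D$ be the map of Lemma 1 for angular momentum $\sigma_ij$. We look for passages $a_i\in\Omega_i$ such that
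$$u_i:=(\zeta^{k_i}z_i^+,\ \zeta^{k_i}z_{i+1}^-)\in K\times K,\qquad \Phi_i:=M_{n_i}\big(S^+(a_i),S^-(a_{i+1})\big)=0.\tag{13}$$

Suppose (13) holds. Extend each $a_i$ in both directions to the adjacent apocentres, and take the mirror image of this arc if $\sigma_i=-1$. All the resulting arcs have angular momentum $j$.

Time reversal acts by $(\Gamma,y,y')\mapsto(\bar\Gamma,y,-y')$, and mirror reflection acts by $(\Gamma,y,y')\mapsto(-\Gamma,y,y')$. So $\Phi_i=0$ implies that the end of arc $i$ and the start of arc $i+1$ have the same $(x,x',y,y')$. They are therefore the same state modulo rotation, and the arcs join into one collision-free solution.

To count the syzygies between passages $i$ and $i+1$, we may assume $\sigma_i=1$ by reflecting. A continuous argument of $\Gamma$ is given by $\psi$ before the apocentre and by $n_i\pi-\tilde\psi$ after it. It starts within $\pi/2$ of $0$ and ends within $\pi/2$ of $n_i\pi$. By (S) there are exactly $n_i$ syzygies, all transverse. They have type $k_i$, because $|y_{k_i}|<\pi/3$. The passages themselves contain no syzygies.

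It remains to solve (13).

### Periodic sequences

If the period is $p$ and $n_1+\dots+n_p$ is even, then $\sigma_{i+p}=\sigma_i$, and we take indices mod $p$. By Lemma 1(a), the map
$$\Pi=\Pi_1\times\dots\times\Pi_p:\ \Omega_1\times\dots\times\Omega_p\to D^{2p}$$
is proper and has degree $\pm1$.

The variables $(u_1,\dots,u_p)$ are just the coordinates of $D^{2p}$, permuted and rotated. Let $O$ be the set on which every $u_i$ is interior to $K\times K$. By Lemma 3(b), the product map
$$G=\big(G_{n_1}(u_1),\dots,G_{n_p}(u_p)\big)$$
has degree $\pm1$ on $O$.

At a boundary point of $\Pi^{-1}(O)$, some $u_i$ lies in $\partial(K\times K)$. For that $i$,
$$|\Phi_i-G_{n_i}(u_i)|<c\le|G_{n_i}(u_i)|.$$
So the straight-line homotopy from $\Phi=(\Phi_1,\dots,\Phi_p)$ to $G\circ\Pi$ has no boundary zeros. By (D),
$$\deg(\Phi,\Pi^{-1}(O),0)=\deg\Pi\cdot\deg(G,O,0)=\pm1.$$
Thus $\Phi$ has a zero, which gives the required reduced periodic solution. This already proves Theorem A.

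### Arbitrary sequences

Repeat the blocks with $|i|\le\ell$ periodically, doubling the period if the parity requires it, and solve (13) for that sequence. For fixed $i$ and all large $\ell$, the passage $a_i$ lies in the compact set
$$\Pi_i^{-1}\big(\zeta^{-k_{i-1}}K\times\zeta^{-k_i}K\big).$$
As $\ell\to\infty$, a diagonal subsequence converges to a solution of (13) for all $i$.

On each arc, $r$ grows from $r_0$ to $1/2$ at bounded speed. So the physical durations of the arcs are bounded below, and the solution is defined for all time. ∎

## 6. Complement: where the orbits with long blocks lie

This section is not needed for Theorems A and B.

Theorem 2 of [1] realizes the sequences whose blocks have lengths in a range $[N_0,N]$, with $N_0$ large. Its existence statements follow from Theorem B. For the periodic statement, note that a periodic sequence of this kind has a periodic decomposition into blocks, since two block boundaries must agree modulo the period.

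That theorem also says that the solutions pass near triple collision between blocks and stay near the set
$$\mathcal S=\{r=0,\ y\in\tfrac{2\pi}3\mathbb Z\}\ \cup\ \{x=\tfrac\pi4,\ y\in\tfrac{2\pi}3\mathbb Z\}.$$
Our solutions with long blocks do the same.

**Proposition.** *Given $d>0$, there is $N_0$ with the following property. For every $N\ge N_0$ and small enough $\varepsilon$, the solutions in Theorem B with all $n_i\ge N_0$ can be chosen to stay within $d$ of $\mathcal S$ and to reach $r<d$ between consecutive blocks.*

*Proof.* Taking $\delta$ small deals with the passages.

A zero of $G_n$ is a pair of isosceles ejection orbits with $R=\tilde R$ and $\psi+\tilde\psi=n\pi$ at their apocentres. Each of these orbits meets the compact arc
$$\Lambda=\{r,z\ge0,\ \max(r,z)=\rho_1\}\subset W,$$
which does not depend on $N$. Away from the endpoint $\lambda=(0,\rho_1)$, the apocentre values $\psi$ and $R>0$ are continuous on $\Lambda$. So an orbit with $\psi$ large, or with $R$ small, meets $\Lambda$ near $\lambda$.

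Conversely, an orbit that meets $\Lambda$ near $\lambda$ follows $o(0,\rho_1)$, with $r$ small, until $\Gamma$ is small, by Lemma 2(b). After that $\Gamma$ stays small up to the apocentre, because
$$\tfrac12x'^2+V(\pi/4)-V(x)=V(\pi/4)-\kappa$$
is nonincreasing while $v\ge0$. Such an orbit therefore stays near $\mathcal S$ and has $R$ small.

Apply these two observations first to an orbit of the pair with $\psi\ge n\pi/2$, and then, using $\tilde R=R$, to the other. This gives $N_0$ such that, for $n\ge N_0$, both orbits stay within $d/2$ of $\mathcal S$ up to their apocentres.

Finally, by (12), the points $u_i$ of any solution of (13) approach the zero sets of $G_{n_i}$ uniformly as $\varepsilon\to0$. Lemma 1(b) and continuous dependence finish the proof. ∎

## References

1. R. Moeckel and R. Montgomery, *Realizing all free homotopy classes for the Newtonian three-body problem*, arXiv:1412.2263. Published as *Realizing all reduced syzygy sequences in the planar three-body problem*, Nonlinearity 28 (2015). Numbering refers to the arXiv version.
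2. R. Moeckel, *Orbits of the three-body problem which pass infinitely close to triple collision*, Amer. J. Math. 103 (1981).
3. R. Moeckel, *Chaotic dynamics near triple collision*, Arch. Rational Mech. Anal. 107 (1989).
4. R. Moeckel, *Symbolic dynamics in the planar three-body problem*, Regul. Chaotic Dyn. 12 (2007).
5. R. Montgomery, *Blow-up for realizing homotopy classes in the three-body problem*, arXiv:1507.07982.
6. R. Montgomery, *Four Open Questions for the N-Body Problem*, Cambridge University Press.
7. R. McGehee, *Triple collision in the collinear three-body problem*, Invent. Math. 27 (1974), 191–227.
8. R. Devaney, *Triple collision in the planar isosceles three-body problem*, Invent. Math. 60 (1980), 249–267.
9. P. Zgliczyński and M. Gidea, *Covering relations for multidimensional dynamical systems*, J. Differential Equations 202 (2004).
10. P. Hartman, *Ordinary Differential Equations*, Wiley, 1964, Chapter IX.
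11. K. Deimling, *Nonlinear Functional Analysis*, Springer, 1985, Chapter 1.
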